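\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathfrak{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\series}{k\langle\!\langle s,t\rangle\!\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Free symmetric group algebras]{Free symmetric group algebras in division rings generated by enveloping algebras of arbitrary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16K40, 16S30, 16W10; Secondary 16S10, 17B50, 17B63}
\keywords{Division rings with involution, enveloping algebras, free group algebras, rational series, Poisson brackets}

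\begin{abstract}
Let $L$ be a Lie algebra with an involution over a field of characteristic different from two, and let $\DD(L)$ be the division ring of Cohn and Lichtman generated by its enveloping algebra. We prove that either $\DD(L)$ is locally PI, or it contains a noncommutative free group algebra on symmetric generators and another one on unitary generators.

In characteristic zero the second alternative holds for every nonabelian $L$. This settles a problem of Ferreira, Gon\c calves and S\'anchez. In odd characteristic it holds exactly when $L$ is not locally finite dimensional. In particular, $\DD(L)$ satisfies Makar-Limanov's conjecture on free subalgebras in odd characteristic too.
\end{abstract}

\maketitle

\section*{Introduction}

Makar-Limanov found a free algebra of rank two inside the first Weyl skew field \cite{ML83}, and conjectured that there is one in every division ring that is finitely generated and of infinite dimension over its center \cite{ML84}. The choice of the central ground field is immaterial \cite[Lemma~1]{MM}. When there is an involution fixing the center, it has been conjectured that the generators can be taken symmetric \cite[Conjecture~1.1]{FFG}, and S\'anchez has asked the same question for free group algebras \cite{San}. The counterexamples to the Kurosh problem announced in \cite{OAI,Kh} would refute all these statements in their general form. It thus becomes a matter of deciding which natural families of division rings satisfy them.

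One such family comes from Lie algebras. If $L$ is a Lie algebra over a field $k$, the constructions of Cohn \cite{Cohn} and Lichtman \cite{Li95} give a division ring $\DD(L)$ generated by the enveloping algebra $U(L)$. Every involution of $L$, for instance the \emph{principal involution} $x\mapsto -x$, extends to $\DD(L)$ \cite{Cim}.

Suppose that $k$ has characteristic zero and that $L$ is not abelian. Lichtman proved that $\DD(L)$ contains a free algebra of rank two \cite{Li99}. Ferreira, Gon\c calves and S\'anchez \cite{FGS} obtained generators that are symmetric for the principal involution when $U(L)$ is an Ore domain, and for a class of Lie algebras that includes the residually nilpotent ones. They left the general case open \cite[Section~5]{FGS}. The strongest later results known to us are those of S\'anchez \cite[Theorems~1.1 and~1.2]{San}. He found free group algebras when $L$ is residually nilpotent or $U(L)$ is Ore. His generators are symmetric for any given involution in the first case, and under further conditions on the involution in the second.

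In positive characteristic, $\DD(L)$ is finite dimensional over its center whenever $L$ is finite dimensional. The work of Bell and Rogalski on Ore extensions \cite{BR} decides the existence of free algebras when $L$ has an abelian ideal of codimension one, but we know of no result for general $L$.

The purpose of this paper is to remove the hypotheses on $L$ and on its involution, over every field of characteristic different from two. We prove that \emph{$\DD(L)$ contains a free group algebra of rank two on symmetric generators, and one on unitary generators, unless $L$ is abelian, or $k$ has positive characteristic and $L$ is locally finite dimensional} (Theorem~\ref{theo:main}). In the excluded cases $\DD(L)$ is locally PI, so it contains no noncommutative free algebra at all. What we actually embed in $\DD(L)$ is the whole algebra of rational power series in two noncommuting symmetric variables.

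\medskip

Section~\ref{sec:prelim} recalls the facts on $\DD(L)$ and on rational series that will be used.

In Section~\ref{sec:criterion} the problem is reduced to a commutative one. It is enough to find a homogeneous hypersurface, in the spectrum of the symmetric algebra of $L$, on which a Hamiltonian derivation has one of two simple properties. The reduction needs no Ore condition. Our generators are modelled on those used for Ore extensions in \cite{ML83,BR,FFG}.

Section~\ref{sec:zero} deals with characteristic zero. There a hyperplane suffices, and the generators are explicit.

Section~\ref{sec:positive} deals with odd characteristic. The difficulty is that $\ad x$ may be nilpotent for every $x\in L$, and then hyperplanes are of no use. We prove that a Hamiltonian with anisotropic Hessian produces a differentially transcendental element as soon as its variables generate an infinite dimensional Lie algebra. This is applied to a graded Lie algebra associated with $L$, a device that goes back to \cite{Li99}.

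Section~\ref{sec:comments} contains some consequences and the cases left open.

\bigskip

Throughout, $k$ is a field of characteristic different from two. Involutions and derivations are $k$-linear. An involution of a Lie algebra satisfies $[x,y]^*=[y^*,x^*]$ and $x^{**}=x$. An element $a$ is \emph{symmetric} if $a^*=a$, \emph{unitary} if $a^*=a^{-1}$, and an \emph{eigenvector} if $a\ne0$ and $a^*=\pm a$. Every $*$-invariant subspace has a basis of eigenvectors. An algebra is \emph{locally PI} if each of its finitely generated subalgebras satisfies a polynomial identity.

A \emph{degree function} on a division $k$-algebra $D$ is a map $\deg\colon D\to\mathbb Z\cup\{-\infty\}$ such that $-\deg$ is a valuation that is trivial on $k$. We write $\widehat D$ for the completion of $D$, in which a series converges if the degrees of its terms tend to $-\infty$.

\section{Preliminaries}\label{sec:prelim}

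\subsection{The division ring $\DD(L)$}\label{subsec:DL}

Let $L$ be a Lie $k$-algebra with an involution. The standard filtration of $U(L)$ gives degree one to the nonzero elements of $L$. By the Poincar\'e--Birkhoff--Witt theorem, $\gr U(L)$ is the symmetric algebra $\Sym(L)$. We write $\sigma(a)$ for the \emph{symbol} of $a\ne0$, that is, its class in the graded ring. The commutator induces a Poisson bracket $\{\ ,\ \}$ of degree $-1$ on $\Sym(L)$, which extends the bracket of $L$. The involution induces an automorphism $*$ of $\Sym(L)$. Both extend to the field of fractions of $\Sym(L)$.

We need the following properties of $\DD(L)$.
\begin{enumerate}[(a)]
\item It is generated as a division ring by $U(L)$, and it has a degree function that extends the degree of $U(L)$ \cite{Cohn,Li95}.
\item The involution of $U(L)$ extends to a degree preserving involution of $\DD(L)$.
\end{enumerate}
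For (b) see \cite[Proposition~5]{Cim} or \cite[Proposition~1.1]{FGS}. The extension constructed there preserves degrees because it comes from an involution of the complete valuation ring that fixes the uniformizer. If $U(L)$ is an Ore domain, then $\DD(L)$ is its division ring of fractions, by (a).

When a Lie algebra $L$ is given, $D$ will denote any division $k$-algebra containing $U(L)$, with a degree function and a degree preserving involution that extend those of $U(L)$. Thus we may replace $L$ by a $*$-invariant subalgebra without changing $D$.

\subsection{Rational series}

Let $\series$ be the algebra of formal power series in two noncommuting variables. The algebra $\mathcal R$ of \emph{rational series} is its smallest subalgebra that contains $s$ and $t$ and is closed under inverting elements with nonzero constant term. By Sch\"utzenberger's theorem \cite[Chapter~1]{BeRe}, each $f\in\mathcal R$ has the form
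\begin{equation}\label{eq:linear}
f=\lambda(I-N_1s-N_2t)^{-1}\gamma,
\end{equation}
where $N_1,N_2$ are square matrices, $\lambda$ is a row and $\gamma$ is a column, all over $k$.

We call a pair $S,T$ in a division $k$-algebra $D$ \emph{rationally free} if there is an injective $k$-algebra homomorphism $\mathcal R\to D$ with $s\mapsto S$ and $t\mapsto T$. Such a pair generates a free algebra. If $S$ and $T$ have negative degree for some degree function, substitution is a homomorphism $\series\to\widehat D$ that maps $\mathcal R$ into $D$. In that case only its injectivity on $\mathcal R$ has to be checked.

\begin{lem}\label{lem:group}
Let $S,T$ be a rationally free pair of symmetric elements in a division $k$-algebra with involution, and put $A=[S,T]$, $B=[S^2,T]$.
\begin{enumerate}[\rm(1)]
\item The symmetric elements $1+S$ and $1+T$ freely generate a free group $k$-algebra.
\item The elements $(1+A)(1-A)^{-1}$ and $(1+B)(1-B)^{-1}$ are unitary and freely generate a free group $k$-algebra.
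\end{enumerate}
\end{lem}

\begin{proof}
The Magnus--Fox embedding says that $1+s$ and $1+t$ freely generate a free group algebra in $\series$; see \cite{Fox} and \cite[Chapter~VI]{Passi}. This group algebra lies in $\mathcal R$, which gives (1).

The homogeneous polynomials $a=[s,t]$ and $b=[s^2,t]$ freely generate a free algebra, because their lexicographically leading words $st$ and $s^2t$ freely generate a free monoid. The series $a'=2a(1-a)^{-1}$ and $b'=2b(1-b)^{-1}$ have lowest components $2a$ and $2b$. Hence the substitution $s\mapsto a'$, $t\mapsto b'$ is injective on $\series$. So $1+a'=(1+a)(1-a)^{-1}$ and $1+b'=(1+b)(1-b)^{-1}$ freely generate a free group algebra in $\mathcal R$. Their images are unitary because $A^*=-A$ and $B^*=-B$.
\end{proof}

\section{A criterion for freeness}\label{sec:criterion}

\subsection{Two differential fields}

Let $F\supseteq k$ be a field with a derivation $\delta$. We call $y\in F$ \emph{admissible} in each of the following two situations, and attach to it two rational functions $a_1,a_2$ of $y$.
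\begin{enumerate}[(I)]
\item The characteristic is zero, $y\ne0$ and $\delta y=y$. Here
\[
a_1(y)=y(y^2-1)^{-1},\qquad a_2(y)=y(y^2-4)^{-1}.
\]
\item The elements $y,\delta y,\delta^2y,\dots$ are algebraically independent over $k$, that is, $y$ is \emph{differentially transcendental}. Here $a_1(y)=y$ and $a_2(y)=y^2$.
\end{enumerate}
In case (I), $y$ is transcendental over $k$ because $\delta y\neq0$. Put $E=k(y,\delta y,\delta^2y,\dots)$. The next lemma is a variant of the linear independence of iterated integrals; compare \cite{DDMS}.

\begin{lem}\label{lem:invariant}
Let $y$ be admissible, and let $M_0,M_1,M_2$ be nilpotent $n\times n$ matrices over $k$. For a row $w\in E^n$ put
\[
\nabla w=\delta w+w\bigl(M_0+a_1(y)M_1+a_2(y)M_2\bigr).
\]
If an $E$-subspace $W$ of $E^n$ satisfies $\nabla W\subseteq W$, then $WM_i\subseteq W$ for $i=0,1,2$.
\end{lem}

\begin{proof}
In case (I) we have $E=k(y)$ and $y^{-1}\nabla w=w'+w\Gamma$, where the prime denotes $d/dy$ and
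\[
\Gamma=\frac{M_0}{y}+\frac{M_1}{y^2-1}+\frac{M_2}{y^2-4}.
\]
We may assume that $d=\dim W>0$. Let the $M_i$ act on $\bigwedge^d k^n$ by the Leibniz rule; they remain nilpotent. The line $\bigwedge^dW$ is spanned by a vector $w$ whose coordinates are polynomials without a common factor, and
\[
w'+w\Gamma=\mu w\quad\text{for some }\mu\in k(y).
\]
Let $c$ be in the algebraic closure of $k$. Since $w(c)\ne0$, the function $\mu$ has at most a simple pole at $c$, and its residue is an eigenvalue of the residue of $\Gamma$. All these residues of $\Gamma$ are nilpotent. Hence $\mu$ is a polynomial.

Let $w_my^m$ be the leading term of $w$. At infinity, $w'+w\Gamma$ has degree less than $m$, so $\mu=0$. The coefficient of $y^{m-1}$ now gives $w_m(mI+M_0)=0$, whence $m=0$. Thus $W$ has constant Pl\"ucker coordinates, that is, $W=E\otimes_kW_0$ with $W_0\subseteq k^n$. Applying $\nabla$ to $W_0$, and using that $1,a_1,a_2$ are linearly independent over $k$, we get $W_0M_i\subseteq W_0$.

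In case (II) put $y_j=\delta^jy$ and $\partial_j=\partial/\partial y_j$. A basis of $W$ involves finitely many variables, so $\partial_jW\subseteq W$ for large $j$. Since $[\partial_j,\nabla]=\partial_{j-1}$ for $j\geq1$, every $\partial_j$ preserves $W$. So does $\delta=\sum_jy_{j+1}\partial_j$. The operators $[\partial_0,\nabla]$ and $[\partial_0,[\partial_0,\nabla]]$ are the right multiplications by $M_1+2yM_2$ and by $2M_2$. Therefore $M_2$, then $M_1$, and finally $M_0$ preserve $W$.
\end{proof}

\subsection{A technical result}

\begin{prop}\label{prop:technical}
Let $D$ be a division $k$-algebra with a degree function, and let $X\in D$ have degree one. Let $\mathcal A$ be a subalgebra consisting of elements of degree at most zero, with $[X,\mathcal A]\subseteq\mathcal A$. Let $\pi\colon\mathcal A\to F$ be a $k$-algebra homomorphism to a field with a derivation $\delta$. Assume that
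\begin{enumerate}[\rm(a)]
\item $\pi([X,r])=\delta\pi(r)$ for all $r\in\mathcal A$;
\item if $\sum_{j\ge0}X^{-j}r_j=0$ in $\widehat D$ with $r_j\in\mathcal A$, then $\pi(r_j)=0$ for all $j$.
\end{enumerate}
If $y\in F$ is admissible and $A_1,A_2\in\mathcal A$ satisfy $\pi(A_i)=a_i(y)$, then the pair
\[
S=X^{-1}A_1X^{-1},\qquad T=X^{-1}A_2X^{-1}
\]
is rationally free.
\end{prop}

\begin{proof}
Let $f$ be as in \eqref{eq:linear}, and suppose that $f(S,T)=0$. Form the block matrices
\[
M_0=\begin{pmatrix}0&0\\ I&0\end{pmatrix},\quad
M_i=\begin{pmatrix}0&N_i\\0&0\end{pmatrix}\ \ (i=1,2),\quad
\lambda'=\begin{pmatrix}\lambda&0\end{pmatrix},\quad
\gamma'=\begin{pmatrix}\gamma\\0\end{pmatrix},
\]
and put $M=M_0+A_1M_1+A_2M_2$. The odd powers of $X^{-1}M$ have zero diagonal blocks. Its square is block diagonal, with first block $N_1S+N_2T$. Hence
\[
0=f(S,T)=\lambda'(I-X^{-1}M)^{-1}\gamma'=\lambda'(XI-M)^{-1}\gamma'X.
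\]
Define matrices over $\mathcal A$ by $B_0=I$ and $B_{j+1}=[X,B_j]+B_jM$. Then $B_j(XI-M)=XB_j-B_{j+1}$, and a telescoping sum gives
\[
(XI-M)^{-1}=\sum_{j\ge0}X^{-j-1}B_j.
\]
Thus $\sum_jX^{-j}\lambda'B_j\gamma'=0$. Put $w_j=\lambda'\pi(B_j)$. By (b), $w_j\gamma'=0$ for all $j$. By (a), $w_j=\nabla^j\lambda'$, with $\nabla$ as in Lemma~\ref{lem:invariant}. By that lemma, the $E$-span of the $w_j$ is invariant under $M_0,M_1,M_2$. It contains $\lambda'$ and annihilates $\gamma'$. So, for all $r\geq 0$ and $i_1,\dots,i_r\in\{1,2\}$,
\[
\lambda N_{i_1}\cdots N_{i_r}\gamma=\lambda'M_{i_1}M_0\cdots M_{i_r}M_0\gamma'=0.
\]
These scalars are the coefficients of $f$. Therefore $f=0$.
\end{proof}

\subsection{Localization along a hypersurface}\label{subsec:hyper}

Let $L$ and $D$ be as in Subsection~\ref{subsec:DL}. Fix an irreducible homogeneous eigenvector $P\in\Sym(L)$, and let $\OO$ be the localization of $\Sym(L)$ at the prime ideal $(P)$. Let $\OO_n\subseteq\OO$ consist of zero and of the quotients of homogeneous polynomials whose degrees differ by $n$. The image $F$ of $\OO_0$ in the residue field $\OO/P\OO$ is a subfield on which $*$ acts.

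If $\xi\in\OO_1\cap P\OO$, the derivation $\{\xi,\ \}$ preserves $\OO$, $\OO_0$ and $P\OO$. It therefore induces a derivation $\delta_\xi$ of $\OO/P\OO$ that preserves $F$. By the Leibniz rule,
\begin{equation}\label{eq:rescale}
\delta_{f\xi}=\bar f\,\delta_\xi\qquad(f\in\OO_0),
\end{equation}
where $\bar f$ is the image of $f$ in $F$.

Let $\mathfrak S$ be the multiplicative set of all nonzero $b\in U(L)$ such that $P$ does not divide $\sigma(b)$. It need not be an Ore set. As in algebraic microlocalization \cite{vdE}, we pass to a closure: let $R$ be the closure in $D$ of $\{b^{-1}a\mid a\in U(L),\ b\in\mathfrak S\}$. We filter $R$ by degree.

\begin{lem}\label{lem:micro}
The following hold.
\begin{enumerate}[\rm(1)]
\item $R$ is a $*$-invariant subalgebra of $D$.
\item $\gr R=\bigoplus_n\OO_n$. The commutator and the involution of $R$ induce the Poisson bracket and the automorphism $*$ of this ring.
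\item If $0\neq r\in R$ and $\sigma(r)$ is a unit of $\OO$, then $r^{-1}\in R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a\in U(L)$ and $b\in\mathfrak S$. Iterating $ab^{-1}=b^{-1}a+b^{-1}[b,a]b^{-1}$, we obtain
\[
ab^{-1}=\sum_{j<n}b^{-j-1}(\ad b)^j(a)+b^{-n}(\ad b)^n(a)\,b^{-1}.
\]
The last term has degree at most $\deg a-\deg b-n$. So $ab^{-1}$ is a limit of elements $b^{-n}c_n$ with $c_n\in U(L)$. Apply this to the inner fractions in
\[
b_1^{-1}(a_1b_2^{-1})a_2\qquad\text{and}\qquad b_1^{-1}\bigl(a_1+(b_1b_2^{-1})a_2\bigr).
\]
It follows that the product and the sum of $b_1^{-1}a_1$ and $b_2^{-1}a_2$ lie in $R$. By continuity, $R$ is a subalgebra. It is $*$-invariant because $\mathfrak S^*=\mathfrak S$ and $*$ is continuous.

(2) A nonzero $r\in R$ has the same class in $\gr D$ as some $b^{-1}a$, and that class is $\sigma(b)^{-1}\sigma(a)$. Hence $\gr R$ is the localization of $\Sym(L)$ at the homogeneous elements not divisible by $P$, which is $\bigoplus_n\OO_n$. This ring is commutative, so the commutator induces a biderivation of degree $-1$ on it. Biderivations and automorphisms of a localization of $\Sym(L)$ are determined by their values on $\Sym(L)$.

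(3) With $a,b$ as in (2), we now have $a\in\mathfrak S$. The element $e=1-a^{-1}br\in R$ has negative degree, and $r^{-1}=\sum_{j\geq0}e^ja^{-1}b$ lies in the closed set $R$.
\end{proof}

Let $R_0$ be the subalgebra of elements of $R$ of degree at most zero. Let $\pi\colon R_0\to\OO_0\to F$ be the natural surjection.

\begin{theo}\label{theo:criterion}
Let $\xi\in\OO_1\cap P\OO$ be an eigenvector, and let $y\in F$ be symmetric and admissible for $\delta_\xi$. Then there are an eigenvector $X\in R$ with $\sigma(X)=\xi$ and a symmetric $Y\in R_0$ with $\pi(Y)=y$. For any such $X$ and $Y$,
\[
S=X^{-1}a_1(Y)X^{-1},\qquad T=X^{-1}a_2(Y)X^{-1}
\]
is a rationally free pair of symmetric elements of $D$.
\end{theo}

\begin{proof}
To obtain $X$ and $Y$, take arbitrary lifts and replace them by $\frac12(X\pm X^*)$ and $\frac12(Y+Y^*)$. By Lemma~\ref{lem:micro}(3), the elements $a_i(Y)$ are defined and belong to $R_0$. They are symmetric, and hence so are $S$ and $T$.

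We apply Proposition~\ref{prop:technical} with $\mathcal A=R_0$. Condition (a) follows from Lemma~\ref{lem:micro}(2). For (b), suppose that $\sum_jX^{-j}r_j=0$ with $r_j\in R_0$. Put $q_{-1}=0$ and
\[
q_n=\sum_{j\le n}X^{n-j}r_j=-\sum_{j>n}X^{n-j}r_j\qquad(n\geq0).
\]
The first expression shows that $q_n\in R$, and the second that $\deg q_n\le-1$. So $\pi(q_n)=0$. Moreover $Xq_{n-1}\in R_0$, and its class in $\OO_0$ lies in $\xi\OO_{-1}\subseteq P\OO$. Since $r_n=q_n-Xq_{n-1}$, we get $\pi(r_n)=0$.
\end{proof}

\section{The case of characteristic zero}\label{sec:zero}

In this section $k$ has characteristic zero, and $L$ is a Lie $k$-algebra with an involution. For suitable $X$ and $Y$, the generators will be
\begin{equation}\label{eq:ST}
S=X^{-1}Y(Y^2-1)^{-1}X^{-1},\qquad T=X^{-1}Y(Y^2-4)^{-1}X^{-1}.
\end{equation}

\begin{theo}\label{theo:zero}
Let $u,v\in L$ be eigenvectors such that $u$, $v$ and $w=[u,v]$ are linearly independent. In $\DD(L)$ put
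\[
Y=v^{-1}w^2v^{-1},\qquad C=[u,Y],\qquad X=\tfrac12\bigl(YC^{-1}u+uC^{-1}Y\bigr).
\]
Then \eqref{eq:ST} is a rationally free pair of symmetric elements.
\end{theo}

\begin{proof}
Take $P=u$ in Subsection~\ref{subsec:hyper}. The element $w$ is an eigenvector, so $Y$ is a symmetric element of $R_0$. Its symbol is $w^2/v^2$, and
\[
\{u,w^2/v^2\}=2w\bigl(v[u,w]-w^2\bigr)/v^3.
\]
This is a unit of $\OO$, because $v$ does not divide $w^2$ in $\Sym(L/ku)$. Hence it is the symbol of $C$, and $C^{-1}\in R_0$. Thus $X\in R$, and its symbol is $\xi=u\,\sigma(Y)/\sigma(C)$.

If $u^*=\varepsilon u$, then $C^*=-\varepsilon C$, and so $X^*=-X$. The element $y=\pi(Y)$ is nonzero, and $\delta_uy=\pi(C)$. By \eqref{eq:rescale}, $\delta_\xi y=y$. So $y$ is admissible of type (I), and Theorem~\ref{theo:criterion} applies.
\end{proof}

\begin{prop}\label{prop:two}
Let $e,f\in L$ be eigenvectors with $[e,f]=f$. Put $X=e/2$ and $Y=f^2$. Then \eqref{eq:ST} is a rationally free pair of symmetric elements of $\DD(L)$.
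\end{prop}

\begin{proof}
The division subalgebra generated by $e$ and $f$ is the ring of fractions of the Ore domain $U(ke+kf)$, hence of the differential operator ring $k(f)[e;f\frac{d}{df}]$. We give it the degree function defined by the degree in $e$. Apply Proposition~\ref{prop:technical} with $\mathcal A=F=k(f)$, $\pi$ the identity, $\delta=\frac12f\frac d{df}$ and $y=f^2$. Here $\delta y=y$, and condition (b) holds because the nonzero terms $X^{-j}r_j$ have distinct degrees. The symmetry of $S$ and $T$ is clear.
\end{proof}

\begin{coro}\label{coro:zero}
If $L$ is not abelian, then $\DD(L)$ contains a rationally free pair of symmetric elements.
\end{coro}

\begin{proof}
There are eigenvectors $u,v$ with $f=[u,v]\neq0$. If $f\notin ku+kv$, use Theorem~\ref{theo:zero}. Otherwise $ku+kv$ is a nonabelian Lie algebra with derived algebra $kf$. Then a scalar multiple $e$ of $u$ or of $v$ satisfies $[e,f]=f$, and Proposition~\ref{prop:two} applies.
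\end{proof}

\section{The case of odd characteristic}\label{sec:positive}

We now look for admissible elements of type (II). The constructions are valid in every characteristic different from two.

\subsection{Hamiltonians with anisotropic Hessian}

A symmetric matrix $H$ over a field $K$ is \emph{anisotropic} if $c^{\mathsf T}Hc\ne0$ for every nonzero column $c$ over $K$. The next proposition is the main step. It is an algebraic analogue of the existence of ample geodesics in sub-Riemannian geometry \cite{ABR}, with anisotropy in the place of positivity.

\begin{prop}\label{prop:hessian}
Let $N$ be an infinite dimensional Lie $k$-algebra generated by linearly independent elements $x_1,\dots,x_g$, and let $K$ be the field of fractions of $\Sym(N)$. Let $h\in k(x_1,\dots,x_g)$, and suppose that $H=(\partial^2h/\partial x_i\partial x_l)$ is anisotropic over $K$. Then some $x_i$ is differentially transcendental over $k$ for the derivation $\delta=\{h,\ \}$.
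\end{prop}

\begin{proof}
Consider the Lie $K$-algebra $\Omega=K\otimes_kN$. Every derivation of $K$ acts on $\Omega$ through the first factor, as a derivation of the bracket. For $f\in K$ put $df=\sum_b(\partial f/\partial b)\otimes b$, where $b$ runs through a basis of $N$ containing the $x_i$. Set
\[
e_i=dx_i=1\otimes x_i,\qquad \nabla=\delta+\ad(dh).
\]
Then $\nabla$ is a derivation of the bracket of $\Omega$, and $\nabla(f\omega)=\delta(f)\omega+f\nabla\omega$ for $f\in K$ and $\omega\in\Omega$. Let $W_j$ be the $K$-span of all $\nabla^ae_i$ with $0\leq a\le j$, so that $W_{-1}=0$, and let $W=\bigcup_jW_j$. We have $\nabla W_j\subseteq W_{j+1}$.

For $b\in N$ we have $\delta b=\sum_l(\partial h/\partial x_l)[x_l,b]$, so $d(\delta b)\equiv[dh,db]$ modulo $W_0$. By the chain rule, $d(\delta f)\equiv\nabla(df)$ modulo $W_0$ for all $f\in K$. Induction on $j$ then gives
\begin{equation}\label{eq:jets}
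d(\delta^jx_i)\equiv\nabla^je_i\pmod{W_{j-1}}\qquad(j\ge0).
\end{equation}
Define subspaces of $K^g$ by
\[
Z_j=\Bigl\{c\in K^g\Bigm|\sum_ic_i\nabla^je_i\in W_{j-1}\Bigr\}.
\]
Then $Z_0=0$, and applying $\nabla$ shows that $Z_j\subseteq Z_{j+1}$.

Suppose that the $i$th standard basis vector of $K^g$ lies in no $Z_j$. By \eqref{eq:jets}, $d(\delta^jx_i)\in W_j\setminus W_{j-1}$ for every $j$, so these differentials are linearly independent. By the Jacobian criterion, which in this direction holds in every characteristic, the $\delta^jx_i$ are algebraically independent, and we are done.

We may therefore assume that $Z_j=K^g$ for large $j$, and look for a contradiction. Now $W$ is finite dimensional and contains the generators $e_i$ of the infinite dimensional Lie $K$-algebra $\Omega$. Hence $[W,W]\not\subseteq W$.

\smallskip
\emph{Step 1: the first bracket outside $W$.} Let $m$ be the least value of $a+b$ for which some $[\nabla^ae_l,\nabla^be_i]$ is not in $W$. Applying $\nabla$ to the brackets with $a+b=m-1$, we see that
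\[
[\nabla^ae_l,\nabla^be_i]\equiv(-1)^a[e_l,\nabla^me_i]\pmod W\qquad(a+b=m).
\]
So there is a $K$-linear form $\eta$ on $\Omega$, vanishing on $W$, such that the matrix $\beta$ with entries
\[
\beta_{li}=\eta([e_l,\nabla^me_i])
\]
is not zero. The case $a=m$ of the congruence gives $\beta^{\mathsf T}=(-1)^{m+1}\beta$.

\smallskip
\emph{Step 2: differentiating $\nabla^ne_i$.} For $q\ge0$, let $\mathcal T_q$ be the set of derivations $\partial$ of $K$ such that $\partial(\delta^ax_i)=0$ for all $a<q$ and all $i$. For $\partial\in\mathcal T_q$ put
\[
v_q(\partial)=\sum_{l,r}H_{lr}\,\partial(\delta^qx_r)\,e_l\in W_0.
\]
We claim that, for $\partial\in\mathcal T_q$ and modulo $W$,
\begin{equation}\label{eq:claim}
\partial(\nabla^ne_i)\equiv
\begin{cases}
0&\text{if }n\le q+m,\\
[v_q(\partial),\nabla^me_i]&\text{if }n=q+m+1.
\end{cases}
\end{equation}
We use induction on $n$, for all $q$ and $\partial$ at once. For $n=0$ we have $\partial e_i=0$. Let $1\le n\le q+m+1$, and put $\partial'=[\partial,\delta]$. Then
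\[
\partial(\nabla^ne_i)=\nabla\partial(\nabla^{n-1}e_i)+\partial'(\nabla^{n-1}e_i)+[\partial(dh),\nabla^{n-1}e_i].
\]
The first term lies in $W$ by induction. Note also that $\partial(dh)=v_0(\partial)$.

If $q\ge1$, the third term vanishes. Moreover $\partial'(\delta^ax_r)=\partial(\delta^{a+1}x_r)$ for $a<q$, so $\partial'\in\mathcal T_{q-1}$ and $v_{q-1}(\partial')=v_q(\partial)$. The induction hypothesis for $\partial'$ gives \eqref{eq:claim}.

If $q=0$, then $n-1\le m$, and the second term lies in $W$ by induction. The third term is $[v_0(\partial),\nabla^{n-1}e_i]$. It lies in $W$ if $n\le m$, by the choice of $m$, and it is the required bracket if $n=m+1$. The claim is proved.

\smallskip
\emph{Step 3: the matrix $\Theta=H\beta$ is nilpotent.} It suffices to show that $\Theta Z_j\subseteq Z_{j-1}$ for $j\ge1$. Let $c\in Z_j$. If $j\le m$, then $c\in Z_m$, so $[e_l,\sum_ic_i\nabla^me_i]\in[W_0,W_{m-1}]\subseteq W$ for all $l$. Thus $\beta c=0$.

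If $j>m$, put $q=j-m-1$. Let $\theta$ be any $K$-linear form on $\Omega$ that vanishes on $W_{q-1}$. By \eqref{eq:jets}, the derivation $\partial=\theta\circ d$ belongs to $\mathcal T_q$. The vector $\sum_ic_i\nabla^je_i$ is a $K$-linear combination of vectors $\nabla^ne_l$ with $n<j$. Apply $\partial$ to this relation. The terms in which $\partial$ acts on a coefficient lie in $W$, so \eqref{eq:claim} leaves
\[
\sum_ic_i[v_q(\partial),\nabla^me_i]\in W.
\]
Applying $\eta$, and then \eqref{eq:jets}, we obtain
\[
0=\sum_r(\Theta c)_r\,\partial(\delta^qx_r)=\theta\Bigl(\sum_r(\Theta c)_r\nabla^qe_r\Bigr).
\]
As $\theta$ was arbitrary, the last sum lies in $W_{q-1}$. That is, $\Theta c\in Z_q\subseteq Z_{j-1}$.

\smallskip
\emph{Step 4: the use of anisotropy.} The matrix $H$ is invertible, and the form $\langle c,c'\rangle=c^{\mathsf T}H^{-1}c'$ is anisotropic as well. Since $\beta^{\mathsf T}=\pm\beta$, we have $\langle\Theta c,c'\rangle=\pm\langle c,\Theta c'\rangle$. If $\Theta^2c=0$, then $\langle\Theta c,\Theta c\rangle=0$, and so $\Theta c=0$. A nilpotent matrix with this property is zero. Hence $\beta=0$, contrary to Step~1.
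\end{proof}

The ground field may have no anisotropic forms in many variables. The anisotropy will come instead from the variables of the Hamiltonian itself. Put
\[
\varphi(t)=\frac1{1-t^2},\qquad\text{so that}\qquad\varphi''(t)=\frac{2+6t^2}{(1-t^2)^3}.
\]

\begin{lem}\label{lem:anisotropic}
Let $K_0$ be a field containing $k$, let $c_1,\dots,c_g\in K_0\setminus\{0\}$, and let $t_1,\dots,t_g$ be indeterminates. The diagonal matrix with entries $c_i\varphi''(t_i)$ is anisotropic over $K_0(t_1,\dots,t_g)$.
\end{lem}

\begin{proof}
By induction, the quadratic form given by the first $g-1$ entries is anisotropic over $K_0(t_1,\dots,t_{g-1})$. Looking at lowest terms in $t_g-1$, we see that its value on a nonzero vector over $K_0(t_1,\dots,t_g)$ is nonzero and has even order at $t_g=1$. On the other hand, $\varphi''(t_g)$ has order $-3$ there, because $8\ne0$. So $c_g\varphi''(t_g)z^2$ has odd order for every $z\ne0$, and the two contributions cannot cancel.
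\end{proof}

\subsection{Lie algebras that are not locally finite dimensional}

Theorem~\ref{theo:criterion} requires a derivation on a homogeneous hypersurface, whereas Proposition~\ref{prop:hessian} concerns a whole field of rational functions. We reconcile the two by setting aside three variables, which become constants after passing to leading terms.

\begin{theo}\label{theo:infinite}
Let $L$ be a Lie $k$-algebra with an involution. If $L$ is not locally finite dimensional, then $\DD(L)$ contains a rationally free pair of symmetric elements.
\end{theo}

\begin{proof}
Put $D=\DD(L)$. It is enough to find $P$ as in Subsection~\ref{subsec:hyper}, an eigenvector $\xi\in\OO_1\cap P\OO$, and an eigenvector $z\in F$ that is differentially transcendental for $\delta=\delta_\xi$. Indeed, $y=z^2$ is then symmetric, and
\[
\delta^jy\in2z\,\delta^jz+k[z,\dots,\delta^{j-1}z]\qquad(j\ge1).
\]
So $y$ is admissible of type (II), and Theorem~\ref{theo:criterion} applies.

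Passing to a $*$-invariant subalgebra, we may assume that $L$ is infinite dimensional and is generated by a $*$-invariant subspace $L_1$ with $3\le\dim L_1<\infty$. Put $L_0=0$ and $L_{n+1}=L_n+[L_1,L_n]$ for $n\geq1$. Then $[L_m,L_n]\subseteq L_{m+n}$. The graded Lie algebra $\mathfrak g=\bigoplus_{n\ge1}L_n/L_{n-1}$ is generated by $\mathfrak g_1$, and all its components are nonzero and finite dimensional. Choose a set $\mathcal B_n\subseteq L_n$ of eigenvectors that lifts a basis of $\mathfrak g_n$. We say that $b\in\mathcal B_n$ has \emph{level} $n$, and write $\bar b$ for its class in $\mathfrak g_n$. The union $\mathcal B$ of the $\mathcal B_n$ is a basis of $L$.

\smallskip
\emph{Case 1: there are $x,v\in\mathcal B$ such that $(\ad\bar x)^j\bar v\ne0$ for all $j$.} Put $v_j=(\ad x)^{j+1}v$. The eigenvectors $x,v_0,v_1,\dots$ are linearly independent, because their filtration degrees increase strictly. Take $P=\xi=x$ and $z=v_1/v_0$. Then $\delta^jz\in v_{j+1}/v_0+k(v_0,\dots,v_j)$, so $z$ is differentially transcendental.

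\smallskip
\emph{Case 2: there are no such $x,v$.} We first show that the ideal $N=\bigoplus_{n\ge3}\mathfrak g_n$ is a finitely generated Lie algebra. Delete from the basis of $\mathfrak g$ the elements of level one, and then those of level two, one at a time. This gives a chain of ideals from $\mathfrak g$ to $N$ in which each step has the form $N'=k\bar x\oplus N''$. If $N'$ is finitely generated, it is generated by $\bar x$ and finitely many basis elements $\bar v\in N''$. Then $N''$ is generated by the elements $(\ad\bar x)^j\bar v$, and only finitely many of these are nonzero.

We identify the vector space $N$ with the span of the elements of $\mathcal B$ of level at least three, and write $[\ ,\ ]_N$ for its bracket. Let $x_1,\dots,x_g\in\mathcal B$ be distinct generators of $N$, of levels $n_1,\dots,n_g$. Since $\dim L_1\ge3$, there are distinct $x_0,z_1\in\mathcal B_1$ with the same eigenvalue for $*$. Choose $z_2\in\mathcal B_2$, and put
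\[
m_i=z_1(z_2/z_1)^{n_i-2},\qquad t_i=x_i/m_i,\qquad h=z_1\sum_{i=1}^g\varphi(t_i),\qquad\xi=x_0+h.
\]
The $t_i$ are homogeneous eigenvectors of degree zero, and $\varphi$ is even. Hence $\xi$ is a homogeneous eigenvector of degree one. Let $P$ be its numerator in lowest terms. Then $P$ is a homogeneous eigenvector. It is irreducible, since it has degree one in $x_0$ and its two coefficients are coprime. We have $\xi\in\OO_1\cap P\OO$. The substitution $x_0\mapsto-h$ identifies $\OO/P\OO$ with the rational function field $K=k(\mathcal B\setminus\{x_0\})$, and $t_i\in F$. For $b\in\mathcal B\setminus\{x_0\}$,
\begin{equation}\label{eq:delta}
\delta b=\Bigl([x_0,b]+\sum_a\frac{\partial h}{\partial a}\,[a,b]\Bigr)\Big|_{x_0=-h},
\end{equation}
where $a$ runs through $z_1,z_2,x_1,\dots,x_g$.

Give an element of level $n$ the \emph{weight} $n+1$ if $n\le2$, and the weight $n$ if $n\ge3$. Extend $\wt$ to polynomials by taking the largest weight of a monomial, and to quotients by subtraction. Call a rational function \emph{isobaric} if it is a quotient of polynomials that are homogeneous for the weight. Then $t_i$ is isobaric of weight $0$, and $h$ is isobaric of weight $2=\wt x_0$. In particular, the substitution in \eqref{eq:delta} does not increase weights.

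If $a,b\in\mathcal B$ have levels $m,n$, then $[a,b]$ has weight at most $\max\{m+n,3\}$. When $m\le2$ or $n\le2$, this is strictly less than $\wt a+\wt b$. When $m,n\ge3$, the component of $[a,b]$ of weight $m+n$ is $[a,b]_N$. Define a derivation $\delta_0$ of $K$ by
\[
\delta_0b=0\ \text{ if $b$ has level at most two},\qquad
\delta_0b=\sum_{i=1}^g\frac{\partial h}{\partial x_i}\,[x_i,b]_N\ \text{ otherwise}.
\]
It sends an isobaric element of weight $n$ to zero or to an isobaric element of weight $n+2$. By \eqref{eq:delta} and the estimates just made, the inequality
\begin{equation}\label{eq:leading}
\wt\bigl((\delta-\delta_0)f\bigr)\le\wt f+1
\end{equation}
holds when $f$ is a variable. By the Leibniz rule it holds for all $f\in K$.

Let $k'$ be the subfield of $K$ generated over $k$ by the variables of level at most two. Then $K$ is the field of fractions of the symmetric algebra of the infinite dimensional Lie $k'$-algebra $k'\otimes_kN$, and $\delta_0=\{h,\ \}$ for the corresponding Poisson bracket. The Hessian of $h$ in $x_1,\dots,x_g$ is diagonal, with entries $z_1m_i^{-2}\varphi''(t_i)$. It is anisotropic over $K$ by Lemma~\ref{lem:anisotropic}, with $K_0$ generated by the variables other than $x_1,\dots,x_g$. By Proposition~\ref{prop:hessian}, applied over $k'$, there is an $i$ such that the elements $\delta_0^jt_i=m_i^{-1}\delta_0^jx_i$, $j\geq0$, are algebraically independent over $k'$.

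Each $\delta_0^jt_i$ is isobaric of weight $2j$. By \eqref{eq:leading} and induction, $\wt(\delta^jt_i-\delta_0^jt_i)<2j$. Suppose that a nonzero polynomial over $k$ vanished on the $\delta^jt_i$, and give its $j$th variable the weight $2j$. Its component of highest weight would then vanish on the $\delta_0^jt_i$, which is impossible. Hence $z=t_i$ is differentially transcendental for $\delta$.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{theo:main}
Let $k$ be a field of characteristic different from two, and let $L$ be a Lie $k$-algebra with an involution. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item Either $k$ has characteristic zero and $L$ is not abelian, or $k$ has positive characteristic and $L$ is not locally finite dimensional.
\item $\DD(L)$ contains a rationally free pair of symmetric elements.
\item $\DD(L)$ contains a free group $k$-algebra on two symmetric generators.
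\item $\DD(L)$ contains a free group $k$-algebra on two unitary generators.
\item $\DD(L)$ contains a free $k$-algebra of rank two.
\item $\DD(L)$ is not locally PI.
\end{enumerate}
\end{theo}

\begin{proof}
Corollary~\ref{coro:zero} and Theorem~\ref{theo:infinite} show that (1) implies (2). By Lemma~\ref{lem:group}, (2) implies (3) and (4). Each of these implies (5), and (5) implies (6).

Suppose that (1) fails. In characteristic zero, $\DD(L)$ is then commutative. In positive characteristic, each finite subset of $\DD(L)$ lies in the division ring generated by $U(M)$ for some finite dimensional subalgebra $M$ of $L$. That is the Ore ring of fractions of $U(M)$, which is finite dimensional over its center \cite[p.~204]{Jac}. So (6) fails.
\end{proof}

\section{Further comments}\label{sec:comments}

A division ring that is finitely generated and infinite dimensional over its center is not locally PI; see the introduction of \cite{BR}. Hence, in characteristic different from two, Theorem~\ref{theo:main} proves Makar-Limanov's conjecture for every $\DD(L)$. It also proves the symmetric version \cite[Conjecture~1.1]{FFG} for every involution of $\DD(L)$ induced from $L$. In particular, the counterexamples contemplated in \cite[Section~5]{FGS} do not exist. Nor can $\DD(L)$ be algebraic over its center when $L$ is finitely generated and infinite dimensional, even if $\ad x$ is nilpotent for every $x\in L$.

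For free algebras, the particular embedding of $U(L)$ in a division ring does not matter. The first assertion below is due to Lichtman \cite{Li99} in characteristic zero.

\begin{theo}
Let $k$ and $L$ satisfy condition {\rm(1)} of Theorem~\ref{theo:main}. Every division ring $\Delta$ containing $U(L)$ contains a free $k$-algebra of rank two. If the involution of $U(L)$ extends to $\Delta$, the generators can be chosen symmetric.
\end{theo}

\begin{proof}
If $U(L)$ is an Ore domain, it generates a copy of $\DD(L)$ in $\Delta$. The involution has only one extension to this copy, and Theorem~\ref{theo:main} applies.

Otherwise $U(L)$ is not right Ore, since the involution exchanges the two Ore conditions. So there are nonzero $a,b\in U(L)$ with $aU(L)\cap bU(L)=0$. The nonzero symmetric elements $aa^*$ and $bb^*$ have the same property. By Jategaonkar's lemma \cite[Lemma~9.2]{Lam}, two elements of a $k$-algebra that are right linearly independent over it freely generate a free $k$-algebra.
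\end{proof}

Two cases are not settled here. The first is characteristic two. There the Hessian of every rational function is alternating, so Proposition~\ref{prop:hessian} never applies, and we do not know whether (1) implies (5) in Theorem~\ref{theo:main}. The second is that of the involutions of $\DD(L)$ that do not preserve $L$.

\end{document}
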